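\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red!60,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof for sets of $n$ points with $n+1$ directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilatte proved that if $n\geq 7$ points of the plane, with no three on a line, determine exactly $n+1$ directions, then an affine map sends them to vertices of a regular $(n+1)$-gon. We give a short, self-contained proof. The case analysis of the original argument is replaced by the monotonicity of one integer-valued function on the chords.
\end{abstract}

\maketitle

\section{Introduction}

How few directions can the lines through pairs of $n$ non-collinear points have? The question was raised by Scott~\cite{Scott} in 1970. Ungar~\cite{Ungar}, building on work of Goodman and Pollack~\cite{GoodmanPollack}, showed in 1982 that the answer is $2\lfloor n/2\rfloor$.

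For sets in \emph{general position}, that is, with no three points on a line, Jamison~\cite{Jamison} showed that the minimum is $n$, and that only the affine images of the regular $n$-gon attain it. He conjectured that the sets with one more direction are the affine images of a regular $(n+1)$-gon with a vertex removed. Pilatte~\cite{Pilatte} proved this for all $n\geq 7$.

More is known when $n$ is large. In an addendum to~\cite{Pilatte}, Pilatte derives a stronger statement for large sets from the structure theorem of Green and Tao~\cite{GreenTao}. Makhul and Pinchasi~\cite{MakhulPinchasi} show that a large set on a conic with fewer than $3n/2$ directions lies in an affinely regular polygon, and that $3n/2$ is best possible. They also announce work of Pinchasi and Polyanskii on sets with $n+O(\sqrt n)$ directions. For the whole range $n\geq 7$, we know of no proof other than Pilatte's. It treats six subcases, and it relies on Pascal's theorem, the group law of a conic, a theorem of Korchm\'aros on affinely regular polygons, and a theorem of Jamison on convex position.

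The proof below quotes none of these results. We number the directions in cyclic order and compare the number given to a chord $A_iA_j$ with $i+j$. The difference is monotone in $i$ and $j$, and it grows by only $1$ when the chord makes a half-turn. It is therefore constant on a large family of chords. This gives enough parallel pairs to rebuild the whole set from four consecutive vertices.

\section{Results}

\subsection{Preliminary Remarks}

Throughout, $S$ is a set of $n\geq 7$ points in general position with exactly $n+1$ directions. The first lemma is due to Jamison~\cite[Theorem~7]{Jamison}. We include a proof for completeness.

\begin{lemma}\label{lem:convex}
The points of $S$ are the vertices of a convex polygon.
\end{lemma}

\begin{proof}
Otherwise, some $O\in S$ lies inside a triangle $ABC$ with vertices in $S$. For each $X\in S\setminus\{A,B,C\}$, two of the three barycentric coordinates of $X$ have the same sign, so at least one of the lines $XA$, $XB$, $XC$ meets the interior of the triangle. For $X=O$, all three do. This gives at least $n-1$ distinct lines, each passing through one vertex and separating the other two. No two such lines are parallel, and none is parallel to a side. Counting the sides as well, we find $n+2$ directions, a contradiction.
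\end{proof}

Label the vertices counterclockwise as $A_i$, $i\in\mathbb Z$, with $A_{i+n}=A_i$. By a \emph{chord} we mean a pair of integers $(i,j)$ with $i<j<i+n$.

\begin{lemma}\label{lem:excess}
There is an integer-valued function $e$ on the chords such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $e(i,j)\leq e(k,l)$ whenever $i\leq k$ and $j\leq l$;
\item $e(j,i+n)=e(i,j)+1$;
\item if $i+j=k+l$ and $e(i,j)=e(k,l)$, then $A_j-A_i$ is a positive multiple of $A_l-A_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $A_x$ for real $x$ by linear interpolation along the sides. On the strip $x<y<x+n$, the vector $A_y-A_x$ is non-zero, so it has a continuous argument $\varphi(x,y)\in\mathbb R$. For integers $i<j<k<i+n$, the three moves
\[
(i,j)\to(i,k)\to(j,k)\to(j,i+n)
\]
turn this vector counterclockwise through the angles of the triangle $A_iA_jA_k$ at $A_i$, $A_k$ and $A_j$, respectively. Hence $\varphi$ is strictly increasing in each index of a chord. Also, $\varphi(y,x+n)-\varphi(x,y)$ is an odd multiple of $\pi$, so it is constant, and the angle sum of the triangle shows that it equals $\pi$.

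List in increasing order, as $(\alpha_s)_{s\in\mathbb Z}$, all real $\alpha$ for which $(\cos\alpha,\sin\alpha)$ has one of the directions of $S$. There are $n+1$ directions, so $\alpha_{s+n+1}=\alpha_s+\pi$. Define the integer $s(i,j)$ by $\varphi(i,j)=\alpha_{s(i,j)}$, and put
\[
e(i,j)=s(i,j)-i-j.
\]
Raising one index by $1$ raises $s$ by at least $1$, which gives (i). The identity $s(j,i+n)=s(i,j)+n+1$ gives (ii). In (iii), the two chords have the same value of $s$, hence the same argument.
\end{proof}

Finally, we recall three classical sequences of points (compare~\cite{Coxeter,FisherJamison}). Given $\lambda>0$, define points $P_j$ and non-zero vectors $v_k$, for $j,k\in\mathbb Z$, by the appropriate row of the following table. We take $0<\theta<\pi/3$ in the first row and $\theta>0$ in the last.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\lambda & P_j & v_k & c_d\\ \hline
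1+2\cos 2\theta<3 & (\cos 2j\theta,\ \sin 2j\theta) & (-\sin k\theta,\ \cos k\theta) & 2\sin d\theta\\
3 & (j,\ j^2) & (1,\ k) & d\\
1+2\cosh 2\theta>3 & (\cosh 2j\theta,\ \sinh 2j\theta) & (\sinh k\theta,\ \cosh k\theta) & 2\sinh d\theta
\end{array}
\]
In each row $c_3=\lambda c_1$, and the addition formulas give
\begin{equation}\label{eq:model}
P_j-P_i=c_{j-i}\,v_{i+j},\qquad\text{so that}\qquad P_1-P_{-2}=\lambda(P_0-P_{-1}).
\end{equation}
The points $P_{-2},P_{-1},P_0$ are distinct and lie on a circle, a parabola or a hyperbola, so they are not collinear.

\subsection{Main Theorem}

\begin{theorem}[Pilatte]
Let $n\geq 7$. If a planar set $S$ of $n$ points in general position has exactly $n+1$ directions, then some affine transformation maps $S$ onto $n$ vertices of a regular $(n+1)$-gon.
\end{theorem}

\begin{proof}
Take $e$ as in Lemma~\ref{lem:excess}.

\medskip
\noindent\emph{Step 1: finding parallel chords.}
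By (i), the integer sequence $g(i)=e(i,i+1)$ is non-decreasing. By (ii), applied twice, $g(i+n)=g(i)+2$. Thus $g(3n)-g(0)=6<n$, and one of the $n$ differences $g(3t+3)-g(3t)$, $0\leq t<n$, is zero. Properties (i)--(iii) are preserved if we shift the labels or add a constant to $e$, so we may assume that
\[
e(-2,-1)=e(1,2)=0.
\]
Then $e(-2,0)=e(0,2)=0$ by (i), and $e(0,n-2)=1$ by (ii). Hence there is an index $b$, with $2\leq b\leq n-3$, such that $e(0,b)=0$ and $e(0,b+1)=1$. Put $a=b+1-n\leq -2$. Then $S=\{A_a,\ldots,A_b\}$, and $e(a,0)=0$ by (ii). Now (i) gives
\begin{align*}
0=e(-2,-1)&\leq e(i,j)\leq e(0,b)=0 &&\text{for } -2\leq i\leq 0,\quad i<j\leq b,\\
0=e(a,0)&\leq e(i,j)\leq e(1,2)=0 &&\text{for } 0\leq j\leq 2,\quad a\leq i<j.
\end{align*}
Applying (iii) to these chords, we get $A_1-A_{-2}=\lambda(A_0-A_{-1})$ for some $\lambda>0$, and
\begin{align}
A_{-2}A_j&\parallel A_{-1}A_{j-1}, & A_{-1}A_j&\parallel A_0A_{j-1} &&\text{for } 2\leq j\leq b,\label{eq:up}\\
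A_{2}A_j&\parallel A_{1}A_{j+1}, & A_{1}A_j&\parallel A_0A_{j+1} &&\text{for } a\leq j\leq -3.\label{eq:down}
\end{align}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\foreach \j in {-5,...,5} {\fill ({90+30*\j}:1) circle (0.7pt);}
\draw[thick,dashed] (30:1) -- (210:1);
\draw[thick,dashed] (60:1) -- (180:1);
\draw (60:1) -- (210:1);
\draw (90:1) -- (180:1);
\node at (30:1.25) {$A_{-2}$};
\node at (60:1.2) {$A_{-1}$};
\node at (90:1.17) {$A_{0}$};
\node at (120:1.18) {$A_{1}$};
\node at (150:1.2) {$A_{2}$};
\node at (180:1.3) {$A_{j-1}$};
\node at (210:1.2) {$A_{j}$};
\node at (240:1.2) {$A_{b}$};
\node at (300:1.2) {$A_{a}$};
\end{tikzpicture}
\caption{The relations \eqref{eq:up} determine $A_j$ from $A_{j-1}$.}
\end{figure}

\medskip
\noindent\emph{Step 2: rebuilding $S$.}
Take the sequence $(P_j)$ attached to this $\lambda$. After an affine transformation, $A_j=P_j$ for $j=-2,-1,0$, and then also for $j=1$ by \eqref{eq:model}.

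Let $2\leq j\leq b$, and suppose that $A_{j-1}=P_{j-1}$. By \eqref{eq:up} and \eqref{eq:model}, the lines $A_{-2}A_j$ and $A_{-1}A_j$ have directions $v_{j-2}$ and $v_{j-1}$. They pass through $P_{-2}$ and $P_{-1}$, respectively, so both contain $P_j$, again by \eqref{eq:model}. By general position, they meet only at $A_j$. Hence $A_j=P_j$, and by induction this holds up to $j=b$. In particular $A_2=P_2$, so the same argument with \eqref{eq:down} gives $A_j=P_j$ from $j=-3$ down to $j=a$. Therefore $S=\{P_a,\ldots,P_b\}$.

\medskip
\noindent\emph{Step 3: counting directions.}
By \eqref{eq:model}, the directions of $S$ are those of the $2n-3$ vectors $v_k$ with $2a<k<2b$. Since $2n-3>n+1$, two of these vectors are parallel. This excludes the last two rows of the table, because $k$ and $\tanh k\theta$ are injective functions of $k$.

In the first row, $v_k\parallel v_l$ if and only if $(k-l)\theta\in\pi\mathbb Z$. So $\omega=\cos 2\theta+\mathrm{i}\sin 2\theta$ has finite order $N$, and $v_k\parallel v_l$ if and only if $k\equiv l \pmod N$. The number of directions of $S$ is then $\min(N,2n-3)$, which forces $N=n+1$. Thus the $n$ points $P_j=\omega^j$ of $S$ are $(n+1)$-th roots of unity.
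\end{proof}

\section{Acknowledgements}

Two ideas used above are taken from Pilatte's proof~\cite{Pilatte}: identifying $S$ with an arithmetic progression on a conic, and locating a vertex by two parallelisms. His last subcase also uses a monotonicity argument, for the chords at two adjacent vertices. Running through the directions in cyclic order is standard in this subject~\cite{GoodmanPollack,Ungar}, and the parameter $\lambda$ is that of Coxeter~\cite{Coxeter}. What this note adds is the function $e$ and its use in Step~1.

\begin{thebibliography}{9}

\bibitem{Coxeter}
H. S. M. Coxeter, \emph{Affinely regular polygons}, Abh. Math. Sem. Univ. Hamburg \textbf{34} (1969/70), 38--58.

\bibitem{FisherJamison}
J. C. Fisher and R. E. Jamison, \emph{Properties of affinely regular polygons}, Geom. Dedicata \textbf{69} (1998), 241--259.

\bibitem{GoodmanPollack}
J. E. Goodman and R. Pollack, \emph{A combinatorial perspective on some problems in geometry}, Congr. Numer. \textbf{32} (1981), 383--394.

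\bibitem{GreenTao}
B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. \textbf{50} (2013), 409--468.

\bibitem{Jamison}
R. E. Jamison, \emph{Few slopes without collinearity}, Discrete Math. \textbf{60} (1986), 199--206.

\bibitem{MakhulPinchasi}
M. Makhul and R. Pinchasi, \emph{On sets of points in general position that lie on a cubic curve in the plane and determine lines that can be pierced by few points}, arXiv:2110.06179.

\bibitem{Pilatte}
C. Pilatte, \emph{On the sets of $n$ points forming $n+1$ directions}, Electron. J. Combin. \textbf{27} (2020), no.~1, P1.24. Version with addendum: arXiv:1811.01055.

\bibitem{Scott}
P. R. Scott, \emph{On the sets of directions determined by $n$ points}, Amer. Math. Monthly \textbf{77} (1970), 502--505.

\bibitem{Ungar}
P. Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A \textbf{33} (1982), 343--347.

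\end{thebibliography}

\end{document}
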